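\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title{A short proof of the convergence\\ of the K\"ahler--Ricci iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas and Rubinstein proved that on a K\"ahler--Einstein Fano manifold the Ricci iteration converges smoothly, modulo automorphisms, to a K\"ahler--Einstein metric. We give a short proof, valid for every time step, that uses only smooth metrics and classical estimates. The main point is that one sufficiently long step lands uniformly close to the set of K\"ahler--Einstein metrics, wherever it starts. This also reproves the coercivity of the Mabuchi energy modulo automorphisms.
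\end{abstract}

\section{Introduction}

Let $M$ be a Fano manifold of dimension $n$, and let $G=\Aut_0(M)$ be the identity component of its automorphism group. We absorb the factor $2\pi$ into $c_1(M)$. By Yau's theorem \cite{Y}, each K\"ahler form $\eta_0\in c_1(M)$ starts a unique sequence of K\"ahler forms in $c_1(M)$ with
\begin{equation}\label{RI}
\Ric\eta_{k+1}=\eta_k,\qquad k\ge0.
\end{equation}
This is the Ricci iteration, and its fixed points are the K\"ahler--Einstein metrics. Rubinstein \cite{R07,R08} conjectured that it converges up to diffeomorphisms whenever a fixed point exists, and proved convergence under an assumption on the $\alpha$-invariant. Berman et al.\ \cite{BBEGZ} proved it when the Mabuchi energy is proper, which requires $G$ to be trivial. The conjecture was settled by Darvas and Rubinstein \cite[Theorem 1.2]{DR19}.

\begin{theorem}\label{Main1}
Suppose $M$ carries a K\"ahler--Einstein form $\omega\in c_1(M)$. For every solution of \eqref{RI} there are $h_k\in G$ such that $h_k^*\eta_k\to\omega$ smoothly.
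\end{theorem}

Their proof takes place in Darvas' metric completion of the space of K\"ahler potentials \cite{Da}. Its main input is the coercivity of the Mabuchi energy modulo $G$ \cite{DR17}, whose proof rests on convexity along weak geodesics. It also uses the compactness theorem of \cite{BBEGZ}, Berman's comparison of the Ding and Mabuchi energies for singular potentials \cite{Be13}, the Skoda--Zeriahi theorem \cite{Ze}, and a compactness argument in $G$. Hunter \cite{Hu} later treated the toric case by real methods. Zhang \cite{Zh} extended the theorem to constant scalar curvature metrics by combining the same metric theory with the estimates of Chen--Cheng.

The proof in this article needs none of these results, and no geodesics or singular potentials appear in it. Besides standard elliptic estimates for smooth solutions, it quotes only the theorems of Aubin, Yau, Bando--Mabuchi and Tian collected in Theorem \ref{Classical}. In particular, coercivity is proved along the way.

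\subsection{Uniformization of the two-sphere}

When $n=1$, each step of \eqref{RI} is a linear Poisson equation for the conformal factor, and Theorem \ref{Main1} becomes the following statement from \cite{DR19}.

\begin{corollary}
Start \eqref{RI} at any conformal metric of area $4\pi$ on the Riemann sphere. After pullback by suitable M\"obius transformations, the iterates converge smoothly to the round metric.
\end{corollary}

\subsection{Discretization of the Ricci flow}

Equation \eqref{RI} is the case $\tau=1$ of the implicit Euler scheme for the normalized K\"ahler--Ricci flow \cite{R08}.

\begin{definition}\label{Def}
Let $\tau>0$. A time $\tau$ Ricci iteration is a sequence of K\"ahler forms $\eta_k\in c_1(M)$ such that
$$
\frac{\eta_{k+1}-\eta_k}{\tau}=\eta_{k+1}-\Ric\eta_{k+1},\qquad k\ge 0.
$$
\end{definition}

We prove the general theorem \cite[Theorem 1.6]{DR19}, which contains Theorem \ref{Main1}. All values of $\tau$ are handled by one argument.

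\begin{theorem}\label{Main2}
Suppose $M$ carries a K\"ahler--Einstein form $\omega\in c_1(M)$. For every $\tau>0$ and every K\"ahler form $\eta_0\in c_1(M)$, the time $\tau$ Ricci iteration exists and is unique, and there are $h_k\in G$ such that $h_k^*\eta_k\to\omega$ smoothly.
\end{theorem}

The idea is to compare the given iteration with a single, very long step. In such a step the potential of the initial metric enters the equation with a small coefficient, so the $\alpha$-invariant makes it negligible, uniformly over all initial metrics. It follows that the outcome is never at distance exactly $1$ from the orbit of $\omega$. Since the space of initial metrics is connected, the distance is always less than $1$ (Proposition \ref{Long}). Coercivity follows in a few lines and bounds each iterate modulo $G$. Finally, each step gains a derivative, so $C^m$ bounds come from following the iteration for $m$ more steps. The automorphisms never have to be estimated.

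To our knowledge, Proposition \ref{Long} and this derivation of coercivity are new, but several ideas are borrowed. Varying $\tau$ in one step traces out Aubin's continuity path \cite{R08}. Tian \cite{T97} and Phong--Song--Sturm--Weinkove \cite{PSSW} used that path to prove properness when $G$ is trivial or under symmetry assumptions. Chen--Cheng \cite{CC} used the $\alpha$-invariant to control a small twisting term moved by automorphisms, in order to deduce existence from properness. A continuity argument in the initial metric was used for the flow by Tian--Zhu \cite{TZ}. The Chern--Lu inequality was applied to the iteration in \cite{R08}, and the device of estimating an iterate after pullback by the automorphism chosen for its predecessor comes from \cite{DR19}.

\section{Energy functionals}

Fix the K\"ahler--Einstein form $\omega$, so that $\Ric\omega=\omega$, and put
$$
V=\int_M\omega^n,\qquad \omega_u=\omega+\ddb u,\qquad \MA(u)=V^{-1}\omega_u^n,\qquad \mu=\MA(0).
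$$
We identify the set of K\"ahler forms in $c_1(M)$ with
$$
\cH=\{u\in C^\infty(M):\ \omega_u>0,\ \sup\nolimits_M u=0\}.
$$
For $g\in G$ and $u\in\cH$, let $g.u\in\cH$ be the potential of $g^*\omega_u$. Then
\begin{equation}\label{action}
g.u=g.0+u\circ g+\text{const}.
\end{equation}
Norms are taken with respect to $\omega$ and $\mu$. The letter $C$ denotes positive constants that depend only on $(M,\omega)$ and on the parameters fixed in the statement at hand.

\begin{theorem}\label{Classical}
The following hold on $(M,\omega)$.
\begin{enumerate}
\item[(i)] {\rm(Aubin \cite{Au}, Yau \cite{Y})} Let $\lambda\ge0$, and let $\nu$ be a smooth volume form, of mass one if $\lambda=0$. The equation $\MA(w)=e^{\lambda w}\nu$ has a smooth solution with $\omega_w>0$, and $\omega_w$ is unique.
\item[(ii)] {\rm(Bando--Mabuchi \cite[Theorem A and \S5]{BM}; for existence see also \cite[Theorem 1]{Sz})} For $0<t<1$ and $u\in\cH$ there is exactly one $v\in\cH$ with $\Ric\omega_v=t\omega_v+(1-t)\omega_u$.
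\item[(iii)] {\rm(Bando--Mabuchi \cite[Theorem A]{BM})} Every K\"ahler--Einstein form in $c_1(M)$ equals $g^*\omega$ for some $g\in G$.
\item[(iv)] {\rm(Tian \cite[Proposition 2.1]{T87})} There is $\alpha>0$ such that $\int_Me^{-\alpha u}\mu\le C$, and hence $\int_M|u|\,\mu\le C$, for all $u\in\cH$.
\end{enumerate}
\end{theorem}

Write $s=1/\tau$. One step of the iteration sends $u\in\cH$ to the solution $v\in\cH$ of $\Ric\omega_v=(1-s)\omega_v+s\omega_u$. Equivalently,
\begin{equation}\label{step}
\MA(v)=e^{c+(s-1)v-su}\mu,\qquad e^{-c}=\int_Me^{(s-1)v-su}\mu .
\end{equation}
By (i) for $s\ge1$ and (ii) for $s<1$, there is exactly one solution, which we denote by $T_su$. Thus the iteration exists and is unique. Uniqueness also gives $T_s0=0$ and $T_s(g.u)=g.T_su$.

The linearization of \eqref{step} in $v$ is $\Delta_v+1-s$, where $\Delta_v=\tr_{\omega_v}\ddb$. It is invertible on functions modulo constants. This is clear for $s\ge1$. For $s<1$ we have $\Ric\omega_v>(1-s)\omega_v$, so by Bochner's formula the nonzero eigenvalues of $-\Delta_v$ exceed $1-s$. By the implicit function theorem, $T_su$ depends smoothly on $(s,u)$ modulo constants.

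The Aubin--Mabuchi functional
$$
\AM(u)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_Mu\,\omega^j\wedge\omega_u^{n-j}
$$
has differential $\MA(u)$, and $\AM\le0$ on $\cH$. Aubin's functionals are
$$
J(u,v)=\int_M(v-u)\MA(u)-\AM(v)+\AM(u),\qquad
I(u,v)=\int_M(v-u)\big(\MA(u)-\MA(v)\big).
$$
Integration by parts gives
\begin{equation}\label{I}
I(u,v)=\frac1V\sum_{j=0}^{n-1}\int_M\sqrt{-1}\,\partial(v-u)\wedge\bar\partial(v-u)\wedge\omega_u^j\wedge\omega_v^{n-1-j},
\end{equation}
and the same formula for $J(u,v)$ with weights $\frac{j+1}{n+1}$. Hence
\begin{equation}\label{IJ}
0\le I(v,u)=I(u,v)\le(n+1)J(u,v).
\end{equation}
Since $\omega$ is K\"ahler--Einstein, the Mabuchi energy \cite{Ma} takes the form
$$
E(u)=\Ent(u)-J(u,0),\qquad \Ent(u)=\int_M\log\frac{\MA(u)}{\mu}\,\MA(u).
$$
It is $G$-invariant. Indeed, its differential is $G$-invariant, so $E(g.u)-E(u)$ does not depend on $u$. Moreover, $E$ is constant on the connected set $G.0$, which consists of critical points.

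We use Jensen's inequality in the following form: for smooth probability volume forms $\nu,\nu'$ and a continuous function $\phi$,
\begin{equation}\label{Jensen}
\int_M\phi\,\nu\le\int_M\log\frac{\nu}{\nu'}\,\nu+\log\int_Me^\phi\nu'.
\end{equation}

The next proposition says that a step lowers the energy. This is known (cf.\ \cite{BM,R08,Zh}), and we include a proof.

\begin{prop}\label{Energy}
Let $s>0$, $u\in\cH$ and $v=T_su$, and let $c$ be as in \eqref{step}. Then
\begin{equation}\label{energy}
E(v)+sJ(v,u)=c+(s-1)\AM(v)-s\AM(u)\le E(u).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{step}, $E(v)=c+s\int_M(v-u)\MA(v)-\AM(v)$, which gives the equality. Fix $u$ and denote the common value by $F(s)$.

Apply \eqref{Jensen} with $\nu=\MA(u)$, $\nu'=\mu$ and $\phi=c+(s-1)v-su$. We obtain
$$
E(u)\ge c+(s-1)\int_M(v-u)\MA(u)-\AM(u)=F(s)+(s-1)J(u,v),
$$
which settles the case $s\ge1$.

Adding a constant to $v$, with the corresponding change in $c$, does not affect $F$. We may therefore let $v$ and $c$ depend smoothly on $s$. Differentiating the total mass in \eqref{step} gives $\dot c+\int_M\big((s-1)\dot v+v-u\big)\MA(v)=0$. Hence
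$$
F'(s)=\dot c+(s-1)\int_M\dot v\,\MA(v)+\AM(v)-\AM(u)=J(v,u)\ge0.
$$
So $F(s)\le F(1)\le E(u)$ for $s<1$.
\end{proof}

\section{A priori estimates}

We first recall that an energy bound gives exponential integrability to every order \cite{BB,DGL}. The proof is a smooth version of the argument of Di Nezza--Guedj--Lu \cite{DGL}. Their envelope is replaced by the solution of a Monge--Amp\`ere equation, in the spirit of \cite{Be19}.

\begin{lemma}\label{MT}
Fix $p,A>0$. If $u\in\cH$ and $I(0,u)\le A$, then $\int_Me^{-pu}\mu\le C$.
\end{lemma}

\begin{proof}
We may assume $p=\alpha q$ with $q\ge1$. By Theorem \ref{Classical}(i), we can solve $\MA(w)=e^{w-qu}\MA(u)$. At a maximum point of $w-qu$ we have $\omega_w\le\omega+q\ddb u\le q\omega_u$. Hence, on all of $M$,
$$
e^{w-qu}\le q^n,\qquad \MA(w)\le q^n\MA(u).
$$
By \eqref{Jensen} with $\phi=0$, we have $\int_M(w-qu)\MA(w)\ge0$. Since $u\le0$,
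$$
\sup_Mw\ge q\int_Mu\,\MA(w)\ge q^{n+1}\int_Mu\,\MA(u)=q^{n+1}\Big(\int_Mu\,\mu-I(0,u)\Big)\ge-C.
$$
Theorem \ref{Classical}(iv), applied to $w-\sup_Mw$, now gives $\int_Me^{-\alpha qu}\mu\le q^{\alpha n}\int_Me^{-\alpha w}\mu\le C$.
\end{proof}

Next come the standard estimates for one step. It is important that the constant in (i) is independent of $u$ and stays bounded as $s\to0$.

\begin{lemma}\label{Reg}
Fix $A>0$ and $m\ge1$. Let $0<s\le A$, $u\in\cH$ and $v=T_su$. Suppose that $f=\MA(v)/\mu$ satisfies $\|f\|_{L^{4n}}\le A$.
\begin{enumerate}
\item[(i)] We have $\omega_v\ge C^{-1}\omega$ and $\|v\|_{C^1}\le C$.
\item[(ii)] If also $\|u\|_{C^m}\le A$, then $\|v\|_{C^{m+1,\gamma}}\le C$ for some $\gamma=\gamma(M,\omega,A)\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Yau's uniform estimate bounds $\osc v$ in terms of $\|f\|_{L^p}$ for any $p>n$ (see \cite{Bl}; by \cite{Ko}, even $p>1$ suffices). So $|v|\le C$. Since $\Ric\omega_v\ge-A\omega_v$, the Chern--Lu inequality (see \cite[\S7]{R14}) gives
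$$
\Delta_v\log\tr_{\omega_v}\omega\ge-A-K\tr_{\omega_v}\omega,
$$
where $K\ge0$ depends only on the curvature of $\omega$. As $\Delta_vv=n-\tr_{\omega_v}\omega$, we get
$$
\Delta_v\big(\log\tr_{\omega_v}\omega-(K+1)v\big)\ge\tr_{\omega_v}\omega-C.
$$
The maximum principle and the bound on $v$ yield $\tr_{\omega_v}\omega\le C$. The eigenvalues of $\omega_v$ with respect to $\omega$ are thus bounded below. Their product is $f$, so
\begin{equation}\label{C2}
C^{-1}\omega\le\omega_v\le Cf\omega .
\end{equation}
Consequently $\Delta_0v$ is bounded in $L^{4n}$, and $v$ is bounded in $W^{2,4n}\subset C^1$.

(ii) Now $\log f=c+(s-1)v-su$ is bounded in $C^1$, and $\Delta_0v$ is bounded by \eqref{C2}. The Evans--Krylov estimate \cite[Theorem 5.1]{Bl} bounds $v$ in some $C^{2,\gamma}$ in terms of $\|v\|_{C^1}$, $\sup_M\Delta_0v$ and $\|\log f\|_{C^1}$. For $m\ge2$, the function $u$ is bounded in $C^{m-1,\gamma}$, and the claim follows by differentiating \eqref{step} and applying the Schauder estimates.
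\end{proof}

The last lemma of this section says that almost fixed points are almost K\"ahler--Einstein. It will be used twice.

\begin{lemma}\label{Limit}
Fix $s>0$ and $m\ge1$. Let $u_j\in\cH$ and $v_j=T_su_j$. Suppose that $u_j$ is bounded in $C^m$, that $\MA(v_j)/\mu$ is bounded in $L^{4n}$, and that $I(u_j,v_j)\to0$. Then there is $g\in G$ such that, along a subsequence, $u_j\to g.0$ uniformly and $v_j\to g.0$ in $C^{m+1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Reg} and the Arzel\`a--Ascoli theorem, we may assume that $u_j\to u$ uniformly and $v_j\to v$ in $C^{m+1}$, with $v\in C^{m+1,\gamma}$ and $\omega_v>0$. Since $\omega_{v_j}\ge C^{-1}\omega$, the first term of the sum \eqref{I} gives
$$
\int_M|\nabla(v_j-u_j)|^2\mu\le CI(u_j,v_j)\to0.
$$
By the Poincar\'e inequality $v-u$ is constant, and it vanishes because $\sup u=\sup v=0$. Passing to the limit in \eqref{step} gives $\MA(v)=e^{c-v}\mu$ for a constant $c$. By elliptic regularity $v$ is smooth, so $\omega_v$ is K\"ahler--Einstein. Theorem \ref{Classical}(iii) gives $v=g.0$ for some $g\in G$.
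\end{proof}

\section{Long time steps and coercivity}

We measure the distance from $v\in\cH$ to the orbit of $\omega$ by
$$
\rho(v)=\inf_{g\in G}\osc(g.v).
$$
This function is $G$-invariant and vanishes on $G.0$. By \eqref{action},
\begin{equation}\label{Lip}
|\rho(v)-\rho(v')|\le\osc(v-v').
\end{equation}

\begin{prop}\label{Long}
There is $s_0>0$ such that $\rho(T_su)<1$ for all $s\in(0,s_0]$ and all $u\in\cH$.
\end{prop}

\begin{proof}
It is enough to find $s_0$ such that $\rho(T_su)\ne1$ for all $s\in(0,s_0]$ and $u\in\cH$. Indeed, $r\mapsto\rho(T_s(ru))$ is then a continuous function on $[0,1]$ that vanishes at $r=0$ and omits the value $1$.

If there is no such $s_0$, then there are $s_j\to0$ and $u_j\in\cH$ such that $v_j=T_{s_j}u_j$ satisfies $\rho(v_j)=1$. Acting on both $u_j$ and $v_j$ by an element of $G$, we may assume that $-2\le v_j\le0$. We have no control on $u_j$, but Theorem \ref{Classical}(iv) applies to it. By H\"older's inequality, for large $j$,
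$$
\int_M\big(e^{-s_ju_j}-1\big)^{4n}\mu\le\int_Me^{-4ns_ju_j}\mu-1\le C^{4ns_j/\alpha}-1\longrightarrow0.
$$
Hence $b_j=e^{s_j(v_j-u_j)}$ tends to $1$ in $L^{4n}$.

Now put $w_j=T_1v_j$. By \eqref{step},
$$
\frac{\MA(v_j)}{\mu}=\frac{b_je^{-v_j}}{\int_Mb_je^{-v_j}\mu},\qquad
\frac{\MA(w_j)}{\mu}=\frac{e^{-v_j}}{\int_Me^{-v_j}\mu}.
$$
Since $1\le e^{-v_j}\le e^2$, both densities are bounded in $L^{4n}$, and their difference tends to zero there. By Lemma \ref{Reg}(i), $v_j$ and $w_j$ are bounded in $C^1$. Therefore
$$
I(v_j,w_j)=\int_M(w_j-v_j)\big(\MA(v_j)-\MA(w_j)\big)\to0.
$$
Apply Lemma \ref{Limit}, with $s=m=1$, to the pairs $(v_j,w_j)$. A subsequence of $v_j$ converges uniformly to a point of $G.0$. By \eqref{Lip}, this contradicts $\rho(v_j)=1$.
\end{proof}

As a consequence we recover the coercivity of the Mabuchi energy, first proved in \cite{DR17}.

\begin{corollary}\label{Coercive}
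There are $\delta,C>0$ such that for every $u\in\cH$ there is $g\in G$ with
$$
E(u)\ge\delta I(0,g.u)-C.
$$
In particular, $E$ is bounded below.
\end{corollary}

\begin{proof}
Let $s=\min\{s_0,\alpha,1\}$. By Proposition \ref{Long}, after replacing $u$ by some $g.u$, we may assume that $v=T_su$ satisfies $-1\le v\le0$. This does not change $E(u)$. In \eqref{step} we then have $e^{-c}\le e\int_Me^{-\alpha u}\mu\le C$. Also $(s-1)\AM(v)\ge0$, and $J(0,u)=\int_Mu\,\mu-\AM(u)\le-\AM(u)$. So \eqref{energy} and \eqref{IJ} give
$$
E(u)\ge-s\AM(u)-C\ge sJ(0,u)-C\ge\frac{s}{n+1}I(0,u)-C.\qedhere
$$
\end{proof}

\section{Smooth convergence of the iteration}

We now fix an arbitrary $s=1/\tau>0$. An energy bound passes from one iterate to the next, with no need for a new automorphism.

\begin{lemma}\label{Next}
Fix $A>0$. Let $u\in\cH$ satisfy $I(0,u)\le A$ and $E(u)\le A$, and let $v=T_su$. Then $I(0,v)\le C$ and $\|\MA(v)/\mu\|_{L^{4n}}\le C$.
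\end{lemma}

\begin{proof}
By \eqref{energy} and the lower bound for $E$, we have $E(v)\le A$ and $J(v,u)\le C$. By \eqref{Jensen} and Lemma \ref{MT},
$$
-2\int_Mu\,\MA(v)\le\Ent(v)+\log\int_Me^{-2u}\mu\le J(v,0)+C.
$$
The definition of $J$ and the inequality $\AM(u)\le0$ now give
$$
J(v,0)=J(v,u)-\int_Mu\,\MA(v)+\AM(u)\le\tfrac12J(v,0)+C.
$$
So $I(0,v)\le C$ by \eqref{IJ}.

By Jensen's inequality and Theorem \ref{Classical}(iv), the constant in \eqref{step} satisfies $c\le\int_M\big((1-s)v+su\big)\mu\le C$. As $v\le0$, it follows that $\MA(v)/\mu\le Ce^{-v-su}$. This is bounded in $L^{4n}$, by the Cauchy--Schwarz inequality and Lemma \ref{MT} applied to $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Write $\eta_k=\omega_{u_k}$ with $u_k\in\cH$, so that $u_{k+1}=T_su_k$. The sequence $E(u_k)$ is nonincreasing by \eqref{energy} and bounded below by Corollary \ref{Coercive}, so it converges. The same corollary gives $g_k\in G$ such that $I(0,g_k.u_k)$ is bounded. Set
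$$
u_{k,l}=g_k.u_{k+l},\qquad k,l\ge0 .
$$
Then $u_{k,l+1}=T_su_{k,l}$ and $E(u_{k,l})=E(u_{k+l})\le E(u_0)$.

By Lemma \ref{Next} and induction on $l$, for each $l\ge1$ the quantities $I(0,u_{k,l})$ and $\|\MA(u_{k,l})/\mu\|_{L^{4n}}$ are bounded independently of $k$. By Lemma \ref{Reg} and another induction, so is $\|u_{k,l}\|_{C^l}$.

Fix $m\ge2$. By \eqref{IJ} and \eqref{energy},
$$
I(u_{k,m-1},u_{k,m})\le\frac{n+1}{s}\big(E(u_{k+m-1})-E(u_{k+m})\big)\longrightarrow0\qquad(k\to\infty).
$$
Lemma \ref{Limit} shows that every subsequence of $(u_{k,m})_k$ has a further subsequence converging in $C^m$ to some $g.0$. Along the latter, $g^{-1}.u_{k,m}\to0$ in $C^m$. Since $u_{k,m}$ lies in the orbit of $u_{k+m}$, we conclude that
$$
\lim_{k\to\infty}\ \inf_{g\in G}\|g.u_k\|_{C^m}=0\qquad\text{for every }m\ge 2.
$$
Choose $k_2<k_3<\cdots$ so that this infimum is less than $1/m$ for $k\ge k_m$. For $k_m\le k<k_{m+1}$, pick $h_k\in G$ with $\|h_k.u_k\|_{C^m}<1/m$. Then $h_k.u_k\to0$ smoothly, and so $h_k^*\eta_k\to\omega$ smoothly.
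\end{proof}

As in \cite{DR19}, the estimates of this section depend on $\tau$, and we make no claim about the limit $\tau\to0$.

\end{document}
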